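\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Density of maximally tangent rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Maximally tangent rational curves}
Let $D$ be a smooth divisor in a smooth projective variety $X$ of dimension $n$. The strongest tangency condition one can impose on a rational curve is that its normalization have a single point over $D$. Deleting that point leaves an affine line in $X\smallsetminus D$. Such curves are counted virtually by the relative Gromov--Witten invariants of $(X,D)$. By a theorem of Abramovich, Cadman, and Wise~\cite{ACW}, they are counted equally well by the orbifold invariants of root stacks.

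The example behind that theorem is the plane with a smooth cubic~\cite{CC}, where the maximally tangent rational curves are isolated and infinite in number. Whenever $D$ is anticanonical, one expects them to move in families of dimension $n-2$, each sweeping out a divisor. They never cover $X$. The invariants do not tell us whether infinitely many divisors occur, since a nonzero invariant of high degree might be due to multiple covers and reducible curves inside one fixed divisor.

We prove that infinitely many divisors do occur, for every smooth anticanonical divisor in every Fano manifold of dimension at least~$2$. More generally, we find the sharp bound on the logarithmic Kodaira dimension that forces affine lines to be Zariski dense in the complement of a smooth ample divisor.

\subsection{Statement of the theorems}\label{sec:statement}

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and let $D\subset X$ be a smooth ample divisor. If
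\[
\kappa(X,K_X+D)\le n-2,
\]
then the rational curves whose normalizations have exactly one point over $D$ are Zariski dense in $X$. In particular, this holds when $X$ is Fano and $D$ is any smooth anticanonical divisor.
\end{theorem}

The essential case is the anticanonical one, where we prove more. Call a pair $(X,D)$ \emph{admissible} if
\begin{itemize}
\item $X$ is a normal complex projective variety of dimension $n\ge2$,
\item $D$ is a prime divisor that is $\QQ$-Cartier and nef,
\item $K_X+D\sim0$ and $(X,D)$ is purely log terminal (plt), and
\item the smooth locus $X^{\sm}$ contains a very free rational curve.
\end{itemize}
For example, let $X$ be a smooth rationally connected variety of dimension at least $2$ with $-K_X$ nef. Any smooth $D\in|-K_X|$ is connected, because $H^1(X,K_X)=0$, so $(X,D)$ is admissible. This applies to all Fano manifolds of dimension at least $2$ \cite[IV.3, V.2]{Kollar}.

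\begin{theorem}\label{cy}
Let $(X,D)$ be admissible, and fix a projective embedding of $X$. There is a constant $c>0$ such that, for every sufficiently large $N$, there is a reduced divisor $Z\subset X$ with
\[
\deg Z\ \ge\ c\,N^{1/(n-1)},
\]
each of whose components is covered by affine lines in $X\smallsetminus D$ of degree at most $N$. In particular, infinitely many prime divisors of $X$ are covered by affine lines.
\end{theorem}

Neither $X$ nor $D$ is assumed to be general. The proofs of Theorem~\ref{cy}, and of Theorem~\ref{main} when $K_X+D$ is nef, use only classical results. The remaining case of Theorem~\ref{main} also uses the minimal model program~\cite{BCHM} and a recent theorem of Chen and Tseng~\cite{CT}, stated below as Theorem~\ref{ct}.

\subsection{Conventions}
Varieties are irreducible and defined over $\CC$. Degrees are measured by a fixed very ample line bundle $\cO_X(1)$. A morphism $f:\PP^1\to X^{\sm}$ is \emph{very free} if $f^*T_X$ is ample.

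An \emph{affine line} is a nonconstant morphism $\bbA^1\to X\smallsetminus D$, or its image. Its degree is that of its extension to $\PP^1$. When $D$ is ample, the closures of the affine lines are exactly the curves in Theorem~\ref{main}. A subvariety $W\subset X$ is \emph{covered by affine lines} if there is a variety $B$ and a dominant morphism $B\times\bbA^1\to W\smallsetminus D$ that is nonconstant on each $\{b\}\times\bbA^1$. Appendix~\ref{app} lists the other notation.

\subsection{Context}
Affine lines play the role on open varieties that rational curves play on projective ones. Theorem~\ref{cy} is thus a logarithmic counterpart, in all dimensions, of the existence of infinitely many rational curves on a complex projective K3 surface, whose proof was completed by Chen, Gounelas, and Liedtke~\cite{CGL}.

The logarithmic question has been studied chiefly on surfaces. Takahashi~\cite{Takahashi} enumerated affine lines of low degree in the complement of a smooth plane cubic, and Bousseau~\cite{Bousseau} proved his conjecture about all degrees. Other del Pezzo surfaces are considered in~\cite{CGKT}. These works exploit the group law on $D$: a curve meeting $D$ at a suitably primitive point can be neither reducible nor a multiple cover. X.~Chen and Zhu~\cite{CZ} asked which log K3 surfaces contain infinitely many affine lines, and answered the question for genuine log K3 surfaces of type~II; see also~\cite{KollarK3}. For a Fano manifold of higher dimension, $D$ is simply connected and has no group law.

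In any dimension, the bend-and-break method of Keel and McKernan \cite[Section~5]{KMc} starts from a covering family of rational curves in $X^{\sm}$. It produces a covering family that meets $D$ at most once if $K_X+D$ is negative, and at most twice if $K_X+D$ is trivial. The curves of Theorem~\ref{cy} do not cover $X$, and they may be obstructed. Our proof never deforms them.

\subsection{The intermediary}
We reach curves with one point of contact by way of curves with two, of orders $p$ and $1$. These do cover $X$. Their virtual counts are the coefficients of the proper Landau--Ginzburg potential~\cite{GRZ,You}. Their two points of contact define a self-correspondence of $D$ that rescales the holomorphic volume form. Such correspondences, and the resulting relation between the degrees of their projections, are due to Voisin~\cite{Voisin}.

We show that these families exist for arbitrarily large $p$. Rotating each curve about its two points of contact then gives a multivalued vector field on $X$. Its poles lie along divisors covered by affine lines, and their orders are bounded independently of $p$. A dimension count shows that the degree of the polar locus must grow with $p$.

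\subsection{Counterexample in Kodaira dimension $n-1$}
The bound in Theorem~\ref{main} cannot be raised. Let $A$ be an abelian variety of dimension $n-1$ with a very ample line bundle $\mathcal L$. Put $X=\PP^1\times A$ and let $D$ be a general member of $|\cO(2)\boxtimes\mathcal L|$. Then $D$ is smooth and ample, and $\kappa(K_X+D)=n-1$. Every rational curve in $X$ is a fiber over $A$. So all affine lines lie over the branch divisor of $D\to A$.

Nor can smoothness of $D$ be weakened to normal crossings: the complement of the coordinate hyperplanes in $\PP^n$ contains no affine line. We leave open the question of which normal crossings boundaries may be allowed.

\section{Method of proof}

\subsection{An intermediate family}\label{sec:family}
Let $(X,D)$ be admissible. A \emph{family of type $(p,q)$}, with $p,q>0$, consists of a smooth variety $B$ of dimension $n-1$ and a morphism $g:B\times\PP^1\to X$ such that
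\[
g^*D=p\,(B\times0)+q\,(B\times\infty)
\]
and $B\times0$ dominates $D$. We write $y_0,y_\infty:B\to D$ for the restrictions of $g$ to the two sections. The \emph{degree} of the family is the degree of $g^*\cO_X(1)$ on a fiber. The closure of the image of $g$ strictly contains $D$, so $g$ is dominant and generically finite.

\subsection{Reduction of Theorem~\ref{cy} to properties of these families}

\begin{theorem}\label{exist}
Let $(X,D)$ be admissible. There is a constant $c_0$ such that, for every integer $P\ge2$, there is a family of type $(p,1)$ with $p\ge P$ and degree at most $c_0P$.
\end{theorem}

\begin{theorem}\label{bound}
Let $(X,D)$ be admissible. There is a constant $c_1\ge0$ with the following property. For every family of type $(p,1)$ and degree $\delta$ there is a reduced divisor $Z\subset X$, whose components are covered by affine lines of degree at most $\delta$, such that
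\begin{equation}\label{eq:bound}
p(p+1)\deg X\ \le\ n\,\delta\,\deg D\,
\Bigl(1+\frac{\delta}{p}\,(\deg Z+c_1)\Bigr)^{n-1}.
\end{equation}
\end{theorem}

These two theorems imply Theorem~\ref{cy}. Given a large $N$, apply Theorem~\ref{exist} with $P=\lfloor N/c_0\rfloor$. The resulting family has $\delta\le N$, $\delta\le c_0p$, and $p+1>N/c_0$. Dividing \eqref{eq:bound} by $p$ gives
\[
\frac{N}{c_0}\deg X\ \le\ n\,c_0\deg D\,\bigl(1+c_0(\deg Z+c_1)\bigr)^{n-1},
\]
which is the required lower bound for $\deg Z$.

\subsection{Two finite covers}
Both proofs take place on normal finite covers, where regularity can be checked in codimension one. We therefore need to understand only limits of rational curves over discrete valuation rings. These are treated in Section~\ref{sec:limits}.

For Theorem~\ref{exist}, we show that a general parametrized rational curve $f$ is determined, up to finitely many choices, by $f(0)$ and the divisor $f^*D$. When $f(0)$ tends to a general point of $D$, curves of type $(p,1)$ split off. A bound on $p$ would force $f'(0)$ to tend to zero at a definite rate. Section~\ref{sec:proof1} shows that an immersed curve with high tangency to $D$ violates this estimate.

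For Theorem~\ref{bound}, the cover is the normalization of $X$ in the function field of $B\times\PP^1$. Just two divisors $D_0$ and $D_\infty$ lie over $D$, and $D_0$ accounts for only the fraction $1/(p+1)$ of the degree. In Section~\ref{sec:proof2} we use the rotation vector field to construct a rational section with a pole along $D_0$ alone. If $\deg Z$ were small, we could then find sections vanishing along $D_0$ to a higher order than their degree on the curves allows.

Section~\ref{sec:proofmain} deduces Theorem~\ref{main} from Theorem~\ref{cy}.

\section{The families and their limits}\label{sec:limits}

\subsection{The volume form}\label{sec:form}
Let $(X,D)$ be admissible. Choose a rational $n$-form $\Omega$ with divisor $-D$, and let $\omega$ be its residue along $D$. The discrepancies of exceptional divisors over $(X,D)$ are integers greater than $-1$. Hence $D$ is the only prime divisor over $X$ along which $\Omega$ has a pole. Passing to a log resolution, we see that $\omega$ is a nonzero regular $(n-1)$-form on a smooth projective model of $D$.

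\begin{lemma}\label{form}
Let $g:W\dashrightarrow X$ be dominant and generically finite, with $W$ normal, and let $E\subset W$ be a prime divisor. If $E$ does not dominate $D$, then $g^*\Omega$ is regular along $E$. If $E$ dominates $D$, with ramification index $e$, then $g^*\Omega$ has a simple pole along $E$ with residue $e\,(g|_E)^*\omega$.
\end{lemma}

\begin{proof}
The valuation $\ord_E$ restricts on $\CC(X)$ to $e\ord_{E'}$, for some $e\ge1$ and some prime divisor $E'$ over $X$ \cite[Lemma~2.45]{KM}. A local equation of $E'$ pulls back to a unit times the $e$-th power of a local equation of $E$. This gives
\[
\ord_E(g^*\Omega)+1=e\,(\ord_{E'}\Omega+1),
\]
as well as the formula for the residue when $E'=D$.
\end{proof}

\begin{corollary}\label{nocover}
The divisor $D$ is not uniruled, and $X$ is not covered by affine lines.
\end{corollary}

\begin{proof}
The first claim follows from the existence of $\omega$. Suppose that a family of affine lines covers $X$. Cutting down its base $B$, we may assume that $B$ is smooth of dimension $n-1$. The pullback of $\Omega$ to $B\times\PP^1$ is then a nonzero section of $K_{B\times\PP^1}(B\times\infty)$. This is impossible, because that line bundle has degree $-1$ on the fibers.
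\end{proof}

The next lemma is Voisin's relation \cite[Section~2]{Voisin} in our setting.

\begin{lemma}\label{ends}
In a family of type $(p,q)$, the map $y_\infty$ is dominant, $p$ and $q$ are integers, and
\[
q^2\deg y_\infty=p^2\deg y_0 .
\]
\end{lemma}

\begin{proof}
Let $z$ be the coordinate on $\PP^1$. By Lemma~\ref{form}, the form $g^*\Omega$ has at most simple poles along the two sections and no other poles. Therefore
\begin{equation}\label{eq:eta}
g^*\Omega=\frac{dz}{z}\wedge\eta
\end{equation}
for a nonzero $(n-1)$-form $\eta$ on $B$. Both poles thus occur, so both sections dominate $D$, and $p$ and $q$ are their ramification indices. Taking residues gives
\[
\eta=p\,y_0^*\omega=-q\,y_\infty^*\omega .
\]
Now integrate $\eta\wedge\bar\eta$ over $B$, using that $\int_D\omega\wedge\bar\omega$ is finite and nonzero.
\end{proof}

\subsection{Models}\label{sec:models}
From here through Section~\ref{sec:taylor}, unless admissibility is mentioned, we assume only that $X$ is normal and projective and that $D$ is an effective Weil divisor that is $\QQ$-Cartier and nef.

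Let $R\supset\CC$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Let $f:\PP^1_K\to X$ be a morphism that does not factor through $D$. We allow ourselves to replace $R$ by a discrete valuation ring dominating it in a finite extension of $K$. A \emph{model} of $f$ is a regular surface $\cC$, projective and birational over $\PP^1_R$, such that
\begin{enumerate}
\item the special fiber is a reduced nodal tree of curves $C_v\simeq\PP^1_k$,
\item $f$ extends to a morphism $\cC\to X$, and
\item the points of $f^{-1}(D)$ in the generic fiber extend to disjoint sections.
\end{enumerate}
The component dominating $\PP^1_k$ is the \emph{root}.

To obtain a model, mark the points of $f^{-1}(D)$, take the stable limit of the graph of $f$ in $\PP^1\times X$, and minimally resolve the total space. We call the result the \emph{stable model}. By adding another factor $\PP^1$ to the target, one gets a model on which any given element of $K(z)$ also extends to a morphism to $\PP^1$.

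On a model we write
\[
f^*D=\Gamma+\sum_v h_vC_v ,
\]
where $\Gamma$ is effective and supported on the sections. The $h_v$ are nonnegative rational numbers, and $h_v>0$ exactly when $C_v$ maps into $D$. Write $w\sim v$ when $C_w$ is adjacent to $C_v$. Since the special fiber is reduced, for any coefficients $\mu_w$ we have
\begin{equation}\label{eq:laplace}
\Bigl(\sum_w\mu_wC_w\Bigr)\cdot C_v=\sum_{w\sim v}(\mu_w-\mu_v).
\end{equation}

A component is \emph{contracted} if $C_v\to X_k$ is constant. Suppose $C_v$ is not contracted, and let $W_v\subset X$ be the closure of the image of the scheme $C_v$ in $X$. The morphism $C_v\to X$ is defined over a finitely generated $\CC$-subalgebra of $k$. It therefore comes from a family $B\times\PP^1\to W_v$ of nonconstant maps that dominates $W_v$. In particular, $W_v$ is uniruled. If $h_v=0$, we may shrink $B$ so that the pullback of $D$ to every member has the same multiplicities as $f^*D|_{C_v}$. We refer to this as \emph{spreading out} $C_v$.

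\subsection{Tails}\label{sec:tails}
The following inequality is a form of the balancing condition for relative stable maps; compare~\cite{Gathmann}.

\begin{lemma}\label{balance}
Suppose $h_v=0$ and $w\sim v$. Let $T$ be the part of the special fiber that the node $C_v\cap C_w$ separates from $C_v$. The multiplicity of $f^*D|_{C_v}$ at this node is $h_w$, and $h_w\le\Gamma\cdot T$.
\end{lemma}

\begin{proof}
Sections do not pass through nodes, so the multiplicity is $h_w$. Assume $h_w>0$. Let $G$ be the largest connected union of components mapping into $D$ that contains $C_w$. Then $G\subset T$, and every component adjacent to $G$ has coefficient zero in $f^*D$. Summing \eqref{eq:laplace} over the components of $G$ and using that $D$ is nef, we get
\[
0\le f^*D\cdot G\le\Gamma\cdot G-h_w\le\Gamma\cdot T-h_w. \qedhere
\]
\end{proof}

A \emph{tail} is a connected union of components that is disjoint from $\Gamma$ and meets the rest of the special fiber in exactly one point.

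\begin{corollary}\label{tail}
Let $C_v$ be a noncontracted component of a tail. Either $W_v\subset D$, or $W_v$ is covered by affine lines of degree at most $\deg f$.
\end{corollary}

\begin{proof}
Suppose $h_v=0$. Every node of $C_v$ but one separates $C_v$ from a part of the tail. By Lemma~\ref{balance}, the divisor $f^*D|_{C_v}$ is supported at the remaining node. Now spread out $C_v$.
\end{proof}

\begin{corollary}\label{notail}
Let $x\in X(k)$, and assume one of the following:
\begin{enumerate}
\item $X$ is not covered by affine lines, and $x$ lies over the generic point of $X$;
\item $(X,D)$ is admissible, and $x$ lies over the generic point of $D$.
\end{enumerate}
If $T$ is a tail of the stable model that does not contain the root, then $x\notin f(T)$.
\end{corollary}

\begin{proof}
The tail $T$ is contracted in $\PP^1$, and it contains a component with one node and no marked point. By stability, $f(T)$ is a connected curve in $X_k$. If $x\in f(T)$, then $x$ lies on the image of a noncontracted component $C_v\subset T$. In the first case $W_v=X$. In the second case $W_v$ is uniruled and contains $D$, so again $W_v=X$, by Corollary~\ref{nocover}. Corollary~\ref{tail} now shows that $X$ is covered by affine lines, a contradiction in either case.
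\end{proof}

\section{Proof of Theorem~\ref{exist}}\label{sec:proof1}

\subsection{Taylor coefficients}\label{sec:taylor}
Let $M$ be an irreducible component of $\Hom(\PP^1,X^{\sm})$ that contains a very free curve, with its reduced structure. Let $d$ be the degree of $f^*D$ for $f\in M$. By \cite[II.1.7, II.3.5]{Kollar},
\begin{equation}\label{eq:dim}
\dim M=n-\deg f^*K_X ,
\end{equation}
and $f\mapsto f(0)$ is a dominant map $M\to X$. We use it to regard $\CC(X)$ as a subfield of $\CC(M)$.

When $f(0)\notin D$, there is a unique polynomial
\begin{equation}\label{eq:poly}
1+b_1z+\dots+b_dz^d
\end{equation}
whose divisor on $\bbA^1$ is the restriction of $f^*D$. The $b_i$ are regular functions on this open subset of $M$. For $u\in\CC(X)$ and the generic map $f$, write
\[
u(f(z))=u_0+u_1z+u_2z^2+\cdots,\qquad u_j\in\CC(M).
\]
A rational function of $z$ is defined over any field containing its Taylor coefficients. So the generic map is defined over the field generated by all the $u_j$, as $u$ varies, and that field is $\CC(M)$.

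The next proposition is a valuative form of bend-and-break with fixed points of contact, as in \cite[Section~5]{KMc}.

\begin{proposition}\label{taylor}
Suppose $X$ is not covered by affine lines. Then every $u_j$ is integral over $\CC(X)[b_1,\dots,b_d]$. In particular, $\dim M\le n+d$.
\end{proposition}

\begin{proof}
Put $\Lambda=\CC(X)[b_1,\dots,b_d]$. If $u_j$ is not integral over $\Lambda$, then $u_j^{-1}$ lies in a prime ideal of $\Lambda[u_j^{-1}]$. The localization at this prime is dominated by a discrete valuation ring $R$ of $\CC(M)$ \cite[Tag~00PH]{Stacks}. Then $\Lambda\subset R$ and $u_j\notin R$.

Take the stable model of the generic map over $R$. Since $\CC(X)\subset R$, the specialization $x$ of $f(0)$ lies over the generic point of $X$. Since all $b_i$ lie in $R$, no zero of \eqref{eq:poly} specializes to $0$. Hence, if the fiber of $\cC\to\PP^1_R$ over the closed point $0$ were a curve, it would be a tail whose image contains $x$. Corollary~\ref{notail} excludes this.

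So $f$ is a morphism on $\PP^1_R$ near that point, and sends it to $x$. As $u$ is regular at $x$, we get $u\circ f\in R[[z]]$. This contradicts $u_j\notin R$.
\end{proof}

\subsection{A Schwarz lemma along $D$}
Assume now that $(X,D)$ is admissible. Then $\dim M=n+d$ by \eqref{eq:dim}. By Corollary~\ref{nocover} and Proposition~\ref{taylor}, the $b_i$ are algebraically independent over $\CC(X)$, and $\CC(M)$ is finite over $\CC(X)(b_1,\dots,b_d)$. Let $\cO_{X,D}$ be the local ring at the generic point of $D$, and let $s$ be a uniformizer.

\begin{proposition}\label{schwarz}
Let $P\ge2$, and let $\delta$ be the degree of the curves in $M$. Suppose that every family of type $(p,1)$ and degree at most $\delta$ has $p<P$. Then, for every $u\in\cO_{X,D}$, the function $u_1^{P-1}/s$ is integral over $\cO_{X,D}[b_1,\dots,b_d]$.
\end{proposition}

\begin{proof}
We may assume $u_1\ne0$. The integral closure of $\cO_{X,D}[b_1,\dots,b_d]$ in $\CC(M)$ is a normal Noetherian domain. It is therefore enough to show that $u_1^{P-1}/s$ lies in its localization $R$ at each prime of height one. If $s$ is a unit in $R$, this follows from Proposition~\ref{taylor}.

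Otherwise the prime lies over $(s)$. Take the stable model of the generic map over $R$, and let $\ord$ be the normalized valuation of the extended ring. The specialization $x$ of $f(0)$ lies over the generic point of $D$. The residues of the $b_i$ are algebraically independent, so the reduction of \eqref{eq:poly} has $d$ distinct nonzero roots. Thus $\Gamma$ consists of $d$ sections of multiplicity one, which specialize to distinct nonzero points of $\PP^1_k$.

\smallskip
\textsc{Step 1.} \emph{The root is contracted.}
As in the last proof, Corollary~\ref{notail} shows that $\cC\to\PP^1_R$ is an isomorphism near the closed point $0$. This point lies on the root $C_0$, lies off $\Gamma$, and maps to $x\in D$. Restricting $f^*D$ to the section $z=0$ gives
\[
h_0=\ord s>0 .
\]
So $C_0$ maps into $D$, and its image contains $x$. Since $D$ is not uniruled, $C_0$ is contracted to $x$.

\smallskip
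\textsc{Step 2.} \emph{A chain from the root bounds $\ord u_1$.}
Write the divisor of the nonzero rational function $u\circ f-u_0$ on $\cC$ as $\Gamma'+\sum\mu_vC_v$, with $\Gamma'$ horizontal. This function is regular at every point that maps to $x$. If $C_v$ is contracted to $x$, then $\Gamma'$ is effective near $C_v$, and \eqref{eq:laplace} gives
\[
\sum_{w\sim v}(\mu_w-\mu_v)=-\Gamma'\cdot C_v\le0 .
\]
At the root the inequality is strict, because $\Gamma'$ contains the section $z=0$. So $C_0$ has a neighbor $C_1$ with $\mu_1<\mu_0$. If $C_1$ is contracted, it is contracted to $x$, and the inequality at $C_1$ yields a neighbor $C_2$ with $\mu_2<\mu_1$.

Continuing, we find a chain $C_0,\dots,C_\ell$ along which the integers $\mu_i$ strictly decrease, and in which $C_\ell$ is the only noncontracted component. The node $C_{\ell-1}\cap C_\ell$ maps to $x$, so $\mu_\ell\ge0$. Every Taylor coefficient of $u\circ f-u_0$ at $z=0$ has valuation at least $\mu_0$. Hence
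\begin{equation}\label{eq:length}
\ord u_1\ge\mu_0\ge\ell .
\end{equation}

\smallskip
\textsc{Step 3.} \emph{The chain ends in a curve of type $(p,1)$.}
Let $T$ be the part of the special fiber that the node $C_0\cap C_1$ separates from the root. It lies over a single point of $\PP^1_k$, so it meets at most one of the sections in $\Gamma$.

Let $0<i<\ell$. Each node of $C_i$ other than $C_{i-1}\cap C_i$ separates $C_i$ from a subtree of $T$ whose image contains $x$. By Corollary~\ref{notail}, each such subtree meets $\Gamma$. It follows that $C_{i-1}$ and $C_{i+1}$ are the only neighbors of $C_i$, and that $\Gamma\cdot C_i=0$. Therefore
\[
0=f^*D\cdot C_i=h_{i-1}-2h_i+h_{i+1}.
\]
The uniruled variety $W_\ell$ contains $D$, so $W_\ell=X$ and $h_\ell=0$. Putting $p=h_{\ell-1}$, we obtain
\begin{equation}\label{eq:height}
\ord s=h_0=p\,\ell .
\end{equation}

The divisor $f^*D|_{C_\ell}$ has multiplicity $p$ at $C_{\ell-1}\cap C_\ell$. By Lemma~\ref{balance}, the rest of this divisor is supported at no more than one point, with multiplicity $q\le1$. We have $q>0$ because $X$ is not covered by affine lines. Spread out $C_\ell$, placing the two points at $0$ and $\infty$. The section $0$ dominates $D$, since $x$ lies over the generic point of $D$. Cutting the base down to dimension $n-1$ gives a family of type $(p,q)$ and degree at most $\delta$. Lemma~\ref{ends} shows that $p$ is an integer and $q=1$.

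By hypothesis $p\le P-1$. Now \eqref{eq:length} and \eqref{eq:height} give $(P-1)\ord u_1\ge\ord s$, as required.
\end{proof}

\subsection{Conclusion}
Choose a very free curve $f_0:\PP^1\to X^{\sm}$ that is not contained in $D$ and avoids the singular locus of $D$ \cite[II.3.7]{Kollar}. It meets $D$, because $\deg f_0^*D=\deg f_0^*T_X>0$. We may assume $f_0(0)\in D$. Put $c_0=\deg f_0$.

Given $P\ge2$, let $f_1(z)=f_0(z^P)$, and let $M$ be the component containing $f_1$. Its members have degree $c_0P$. Suppose that the conclusion of Theorem~\ref{exist} fails for $P$. As $n\ge2$, there is a function $u\in\cO_{X,D}$ that is nonconstant on $D$. By Proposition~\ref{schwarz}, the function $u_1^{P-1}/s$ satisfies a monic equation with coefficients in $\cO(V)[b_1,\dots,b_d]$, for some affine open $V\subset X^{\sm}$ meeting $D$. Shrink $V$ so that $u$ is regular on it and $s$ is an equation for $D\cap V$. The monic equation then holds at every $f\in M$ with $f(0)\in V\smallsetminus D$.

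Every summand of $f_1^*T_X$ has degree at least $P$. Hence $H^1(f_1^*T_X(-P))=0$, and the restriction map
\[
M\longrightarrow\Hom\bigl(\Spec\CC[z]/(z^P),\,X^{\sm}\bigr)
\]
is smooth at $f_1$. So the maps in $M$ that do not factor through $D$ realize all jets in an open neighborhood of the jet of $f_1$. That jet is constant, so it belongs to the irreducible variety of jets in the smooth locus of $D\cap X^{\sm}$. A general jet of $D$ is therefore realized. This gives $f\in M$ with
\[
f(0)\in D\cap V,\qquad (u\circ f)'(0)\ne0,\qquad P\le r<\infty,
\]
where $r$ is the order of vanishing of $s\circ f$ at $0$.

For small complex $\epsilon\ne0$, let $f_\epsilon(z)=f(\epsilon+\epsilon z)$. This map lies in $M$, and $f_\epsilon(0)\in V\smallsetminus D$. As $\epsilon\to0$, the point $f_\epsilon(0)$ tends to $f(0)\in V$, and the polynomial \eqref{eq:poly} of $f_\epsilon$ tends to $(1+z)^r$. The coefficients of the monic equation thus remain bounded, and so does its root
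\[
\frac{u_1^{P-1}}{s}(f_\epsilon)=\frac{\bigl(\epsilon\,(u\circ f)'(\epsilon)\bigr)^{P-1}}{s(f(\epsilon))}.
\]
But the right side has a pole of order $r-P+1\ge1$ at $\epsilon=0$. This contradiction proves Theorem~\ref{exist}. \qed

\section{Proof of Theorem~\ref{bound}}\label{sec:proof2}

\subsection{The finite cover}\label{sec:cover}
Fix a family $g:B\times\PP^1\to X$ of type $(p,1)$ and degree $\delta$. Let
\[
\pi:Y\to X
\]
be the normalization of $X$ in $L=\CC(B)(z)$. The valuations of $L$ at $z=0$ and $z=\infty$ restrict to multiples of $\ord_D$. They therefore define prime divisors $D_0$ and $D_\infty$ on $Y$. The derivation
\[
\xi=z\,\frac{\partial}{\partial z}
\]
of $L$ over $\CC(B)$ is a rational vector field on $Y$.

\begin{proposition}\label{poles}
Let $E\subset Y$ be a prime divisor, and let $e$ be the ramification index of $\pi$ along $E$.
\begin{enumerate}
\item If $\pi(E)=D$, then $E$ is $D_0$ or $D_\infty$.
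\item If $\xi$ has a pole along $E$, then $\pi(E)\ne D$, and $\pi(E)$ is covered by affine lines of degree at most $\delta$.
\item The order of the pole of $\xi$ along $E$ is at most $e-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\ord_E$ is trivial on $\CC(B)$. Then it is the valuation at a closed point of $\PP^1_{\CC(B)}$. The field $\xi$ is regular at every such point, and only $0$ and $\infty$ map into $D$. This proves all three claims for such $E$.

Otherwise $R=\cO_{Y,E}\cap\CC(B)$ is a discrete valuation ring. Its residue field has transcendence degree at most $n-2$ over $\CC$, whereas $\dim E=n-1$. So there is an element $\phi\in\cO_{Y,E}$ whose residue is transcendental over the residue field of $R$. Choose a model $\cC$ of the generic member of $g$ on which $\phi$ is a morphism to $\PP^1$. It is defined over the valuation ring of a finite extension $K$ of $\CC(B)$, with residue field $k$.

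Extend $\ord_E$ to $K(z)=L\otimes_{\CC(B)}K$, compatibly with the valuation of $K$. The center of the extension lies in the special fiber of $\cC$. It is not a closed point, since the residue of $\phi$ is transcendental over $k$. So it is the generic point of a component $C_v$, and
\[
\cO_{Y,E}=\cO_{\cC,C_v}\cap L .
\]
The generic point of $C_v$ maps to the generic point of $\pi(E)$. As $k$ has transcendence degree at most $n-2$, the component $C_v$ is not contracted, and $W_v=\pi(E)$. Hence $\pi(E)$ is uniruled, and so differs from $D$. This proves~(1).

Suppose $C_v$ lies on the chain of components joining the sections $0$ and $\infty$. Blow down all the other components of the special fiber. The result is a $\PP^1$-bundle in which the two sections are still disjoint. It thus has a coordinate $\lambda z$ with $\lambda\in K^*$, and $\xi$ is regular on it. So $\xi$ preserves $\cO_{\cC,C_v}$, and therefore preserves $\cO_{Y,E}$. Consequently, if $\xi$ has a pole along $E$, then $C_v$ lies off the chain, hence in a tail. Corollary~\ref{tail} now gives~(2).

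By \eqref{eq:eta}, the contraction of $\pi^*\Omega$ with $\xi$ is $\eta=p\,y_0^*\omega$. This is the pullback of a regular form under a rational map from $Y$ to a smooth projective model of $D$. That map is defined at the generic point of $E$, so the contraction is regular there. Since $\pi(E)\ne D$, the top form $\pi^*\Omega$ vanishes to order exactly $e-1$ along $E$. This gives~(3).
\end{proof}

Let $Z\subset X$ be the union of the images of the finitely many polar divisors of $\xi$, with its reduced structure. Its components are covered by affine lines of degree at most $\delta$. It remains to prove \eqref{eq:bound}.

Put $S=\deg y_0$, which is the degree of $D_0$ over $D$. By Lemma~\ref{ends}, the degree of $D_\infty$ over $D$ is $p^2S$. The ramification indices along $D_0$ and $D_\infty$ are $p$ and $1$. So Proposition~\ref{poles}(1) gives
\begin{equation}\label{eq:degpi}
\deg\pi=pS+p^2S=p(p+1)S .
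\end{equation}

\subsection{A section with one pole}
Independently of the family, fix $\psi\in\CC(X)$ with a simple pole along $D$. Write its polar divisor as $D+A$, and put $c_1=2\deg A$. Let $a=\deg Z+c_1$, and write $\cO_Y(m)=\pi^*\cO_X(m)$.

\begin{lemma}\label{section}
The line bundle $\cO_Y(a)$ has a rational section $\theta$ whose polar divisor is exactly $pD_0$.
\end{lemma}

\begin{proof}
On $\PP^1_{\CC(B)}$, the function $\psi$ has leading term $\alpha z^{-p}$ at $0$ and leading term $\beta z$ at $\infty$, with $\alpha,\beta\in\CC(B)^*$. The operator $1-\xi$ multiplies $z^j$ by $1-j$. So $\psi-\xi\psi$ has a pole of order exactly $p$ along $D_0$ and is regular along $D_\infty$.

Let $E$ be any other prime divisor of $Y$. A regular vector field preserves regular functions and raises the order of a pole by at most one. By Proposition~\ref{poles}, the pole of $\xi$ along $E$ has order at most $\ord_E\pi^*Z$, and the pole of $\psi$ has order $\ord_E\pi^*A$. Hence
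\[
\ord_E(\psi-\xi\psi)\ge-\ord_E\pi^*(Z+2A).
\]

A projective variety of degree $m$ is cut out set-theoretically by forms of degree $m$, namely the equations of cones over it. Apply this to each component of $Z+2A$ and multiply. We obtain $\rho\in H^0(X,\cO_X(a))$ that vanishes along $Z+2A$, with its multiplicities, but not along $D$. Take $\theta=(\psi-\xi\psi)\,\pi^*\rho$.
\end{proof}

\subsection{Conclusion}
We finish with a dimension count in the style of the algebraic Morse inequality \cite[Theorem~2.2.15]{Lazarsfeld}. Let $V_m=H^0(Y,\cO_Y(m))$. Since $\cO_Y(1)$ is ample, \eqref{eq:degpi} gives
\begin{equation}\label{eq:lower}
\dim V_m=p(p+1)\,S\,\deg X\,\frac{m^n}{n!}+O(m^{n-1}).
\end{equation}
Here and below the family is fixed and $m\to\infty$.

Let $V_m^j\subset V_m$ consist of the sections vanishing to order at least $j$ along $D_0$. A nonzero element of $V_m$ restricts to a nonzero regular section of a line bundle of degree $m\delta$ on $\PP^1_{\CC(B)}$. Its order along $D_0$ is its order at $z=0$. So $V_m^j=0$ for $j>m\delta$.

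Fix $m_0$ and a section $\sigma_0\in V_{m_0}$ vanishing to order exactly one along $D_0$. Given $0\le j\le m\delta$, put $i=\lceil j/p\rceil$. For $\sigma\in V_m^j$, the product
\[
\sigma\,\sigma_0^{\,pi-j}\,\theta^{\,i}
\]
has no pole along any prime divisor, by Lemma~\ref{section}. As $Y$ is normal, it is a regular section of $\cO_Y(l)$, where
\[
l=m+(pi-j)m_0+ia\ \le\ m\Bigl(1+\frac{a\delta}{p}\Bigr)+pm_0+a .
\]
It vanishes on $D_0$ exactly when $\sigma\in V_m^{j+1}$. We obtain an injection
\[
V_m^j/V_m^{j+1}\hookrightarrow H^0\bigl(D_0,\cO_Y(l)|_{D_0}\bigr).
\]
The space on the right has dimension $S\deg D\cdot l^{n-1}/(n-1)!+O(l^{n-2})$. Summing over the $m\delta+1$ values of $j$, we find
\[
\dim V_m\le\delta\,S\deg D\,\Bigl(1+\frac{a\delta}{p}\Bigr)^{n-1}\frac{m^n}{(n-1)!}+O(m^{n-1}).
\]
Comparing with \eqref{eq:lower} and cancelling $S$ gives \eqref{eq:bound}. This proves Theorem~\ref{bound}, and with it Theorem~\ref{cy}. \qed

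\section{Proof of Theorem~\ref{main}}\label{sec:proofmain}

\subsection{The nef case}
Let $X$ and $D$ be as in Theorem~\ref{main}, and suppose that $K_X+D$ is nef. It is then semiample, by the basepoint-free theorem \cite[Theorem~3.3]{KM}. A general fiber $F$ of the associated contraction has dimension $n-\kappa(K_X+D)\ge2$. It is a Fano manifold, so its Picard group is torsion free, and $D|_F$ is a smooth anticanonical divisor. By Theorem~\ref{cy}, affine lines are dense in every such $F$. They are therefore dense in $X$.

\subsection{A Fano fibration}
In general the fibers will be singular, and we need the following result.

\begin{theorem}[{Chen--Tseng \cite[Corollary~6.2]{CT}}]\label{ct}
Let $F$ be a complex projective klt variety of positive dimension with $-K_F$ nef and big. Then $F^{\sm}$ contains a very free rational curve.
\end{theorem}

Let $\tau$ be the infimum of the $t$ for which $K_X+tD$ is big. Our hypothesis gives $\tau\ge1$, and $\tau$ is rational \cite[Corollary~1.1.7]{BCHM}. Choose $\Delta\sim_\QQ\tau D$ with $(X,\Delta)$ klt, and run the $(K_X+\Delta)$-minimal model program with scaling of the ample class $D$. By \cite[Corollary~1.4.2]{BCHM}, it terminates with a $\QQ$-factorial model $X'$. Let $D'$ be the transform of $D$. Then $K_{X'}+tD'$ is nef for $\tau\le t\le\tau+\epsilon$, for some $\epsilon>0$.

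At each step, an extremal curve $C$ satisfies $(K+\tau D)\cdot C<0$ and $(K+tD)\cdot C=0$ for some $t>\tau$. Hence
\[
D\cdot C>0\qquad\text{and}\qquad(K+D)\cdot C<0 .
\]
By the first inequality, $D$ is never contracted, and a divisorial contraction sends its exceptional locus into the image of $D$. Likewise, flipped curves have negative degree on the transform of $D$, so they lie in it. Thus $X'\smallsetminus D'$ is isomorphic to an open subset of $X\smallsetminus D$. By the second inequality, $(X',D')$ is plt \cite[Corollaries~3.42 and~3.43]{KM}.

The divisor $K_{X'}+tD'$ is nef and big for $\tau<t\le\tau+\epsilon$. So the basepoint-free theorem shows that $K_{X'}+\tau D'$ is semiample. It is not big. Let $F$ be a general fiber of the associated contraction, and put $D_F=D'|_F$. Then $\dim F>0$, the pair $(F,D_F)$ is plt, $D_F$ is nef and big, and
\[
K_F+\tau D_F\sim_\QQ0 .
\]
It suffices to show that affine lines are dense in $F\smallsetminus D_F$.

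\subsection{Conclusion}
Suppose $\tau>1$. By Theorem~\ref{ct}, some component $M$ of $\Hom(\PP^1,F^{\sm})$ contains a very free curve. Let $d>0$ be its degree on $D_F$. By \eqref{eq:dim},
\[
\dim M=\dim F+\tau d>\dim F+d .
\]
Proposition~\ref{taylor} then shows that $F$ is covered by affine lines.

Suppose $\tau=1$. Then $\dim F=n-\kappa(K_X+D)\ge2$. Let $\widetilde F\to F$ be the connected cyclic cover, \'etale in codimension one, that trivializes the torsion class $K_F+D_F$. Let $\widetilde D$ be the preimage of $D_F$. The pair $(\widetilde F,\widetilde D)$ is plt \cite[Proposition~5.20]{KM}, so $\widetilde D$ is normal \cite[Proposition~5.51]{KM}. As $\widetilde D$ is nef and big, it is connected, and hence prime. By Theorem~\ref{ct}, the pair $(\widetilde F,\widetilde D)$ is admissible. Theorem~\ref{cy} gives a dense set of affine lines in $\widetilde F\smallsetminus\widetilde D$, and their images are dense in $F\smallsetminus D_F$. \qed

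\appendix
\section{Notation index}\label{app}

\begin{center}
\begin{tabular}{lll}
$g,\ y_0,\ y_\infty$ & a family of type $(p,q)$ and its contact maps & \ref{sec:family}\\
$\Omega,\ \omega$ & the volume form and its residue along $D$ & \ref{sec:form}\\
$\cC,\ C_v$ & a model and the components of its special fiber & \ref{sec:models}\\
$\Gamma,\ h_v$ & horizontal part and vertical coefficients of $f^*D$ & \ref{sec:models}\\
$W_v$ & the subvariety swept out by $C_v$ & \ref{sec:models}\\
$M$ & a component of $\Hom(\PP^1,X^{\sm})$ & \ref{sec:taylor}\\
$b_i,\ u_j$ & coefficients of $f^*D$ and of $u\circ f$ & \ref{sec:taylor}\\
$Y,\ D_0,\ D_\infty$ & the finite cover and its divisors over $D$ & \ref{sec:cover}\\
$\xi,\ Z$ & the rotation field and the image of its poles & \ref{sec:cover}
\end{tabular}
\end{center}

\end{document}
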